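\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\trdeg}{trdeg}

\newcommand{\bA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
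\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\tm}{\times}
\newcommand{\otm}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\QZl}{\QQ_\ell/\ZZ_\ell}

\begin{document}
\title[The Brauer group of a product of arbitrary varieties]{The Brauer group of a
 product of arbitrary varieties over a finitely generated field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the cokernel of $\Br X\oplus\Br Y\ra\Br(X\tm Y)$ for geometrically connected
 varieties over a finitely generated field, with no assumption on singularities or rational
 points. Only the $p$-part in characteristic $p$ needs a properness condition.
This extends theorems of Skorobogatov--Zarhin, Lv and Skorobogatov.
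In characteristic zero, the cokernel is finite for all smooth $X$ and $Y$ exactly when the
 field has transcendence degree at most one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
Let $k$ be a field of characteristic $p\ge0$, finitely generated over its prime field, and
 write $\Br X=H^2_{\text{\'et}}(X,\Gm)$.
For two geometrically connected $k$-varieties $X$ and $Y$, the Brauer classes on $X\tm Y$
 that do not come from the factors are measured by
\[
C(X,Y)=\coker(\Br X\oplus\Br Y\ra\Br(X\tm Y)).
\]

For $p=0$, Skorobogatov and Zarhin \cite[Thm.~B]{SZ} proved that $C(X,Y)$ is finite when
 $X$ and $Y$ are smooth and projective, provided that $(X\tm Y)(k)\ne\emptyset$ or
 $H^3(k,\ol k^\tm)=0$.
Under the same proviso, Lv \cite[Thm.~2.13]{Lv} extended this to smooth quasi-projective
 varieties.
Later Skorobogatov \cite[Thm.~A]{Sk} showed that for smooth projective varieties $C(X,Y)$
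 has finite exponent, in any characteristic and without the proviso.
See also Gonz\'alez-Avil\'es \cite{GA} for an exact sequence describing $\Br(X\tm Y)$ under
 other hypotheses.

Here the varieties may be singular, reducible, non-reduced or not quasi-projective, and the
 proviso is dropped. Its place is taken by the group
\[
K(X,Y)=\ker\big(H^3(k,\Gm)\ra H^3(X,\Gm)\oplus H^3(Y,\Gm)\big),
\]
 which maps naturally to $C(X,Y)$. It has finite exponent, and it vanishes as soon as
 \emph{one} of the factors has a zero-cycle of degree one.

Let $p=0$. Theorem \ref{thm_zero} gives, for all geometrically connected $X$ and $Y$,
\[
C(X,Y)\cong V\oplus F\oplus(\QQ/\ZZ)^r\oplus B.
\]
Here $V$ is a $\QQ$-vector space, $F$ is free, $B$ agrees with $K(X,Y)$ up to finite groups,
 and the integer $r$ is given by a formula in terms of Picard groups.
If $X$ and $Y$ are seminormal, then $r=0$. If they have rational singularities, then also
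 $V=F=0$, so that $C(X,Y)$ is finite \emph{if and only if} $K(X,Y)$ is.
This contains the finiteness theorems of \cite{SZ} and \cite{Lv} quoted above.
Example \ref{eg_curves} shows that neither condition on the singularities can be omitted.

Let $p>0$. By Theorem \ref{thm_p}, the prime-to-$p$ torsion of $C(X,Y)$ agrees with
 $K(X,Y)$ up to finite groups, whatever the singularities.
If $X$ and $Y$ are proper, or more generally if their points can be joined by proper curves,
 then $C(X,Y)$ is the sum of a free group and a group of finite exponent.
This contains \cite[Thm.~A]{Sk}. It fails whenever both $X$ and $Y$ dominate $\bA^1$.
We do not determine the $p$-part for the remaining pairs.

Theorem \ref{thm_field} finds the fields over which no proviso is needed.
The group $K(X,Y)$ is always finite if $k$ has transcendence degree at most $1$ over $\QQ$, or
 at most $2$ over $\FF_p$. Over every other finitely generated field there is a smooth
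 projective curve $X$ of genus one such that $C(X,X)$ has infinite prime-to-$p$ torsion.
Over $\QQ(s,t)$ one can take the curve $sw^2=s^2-3z^4$.

The proofs treat a Brauer class in two steps. Its values at the generic points of $X\tm Y$ are
 controlled by joining these points to a base point by curves over a larger finitely generated
 field, to which we apply \cite[Thm.~A]{Sk} and a theorem of Katz and Lang \cite{KL}.
The classes that vanish generically are then controlled by descent from a regular cover.
We take the use of primitive classes from \cite{SZ, Sk}, and simplicial Picard groups from
 Deligne \cite{De} and Barbieri-Viale--Srinivas \cite{BVS}.
Lemma \ref{lem_frob} is a uniform form of a consequence of the descent theorem of Bhatt and
 Scholze \cite[Thm.~4.1]{BS}, and Picard groups of singular varieties over finitely generated
 fields were studied in \cite{GJRW}.
The use of isogenies to split gerbes on genus one curves, in Lemma \ref{lem_genus_one},
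 follows Antieau and Auel \cite{AA}.

\smallskip
\noindent\textbf{Notations.}
The field $k$ is always finitely generated, of characteristic $p\ge0$, with separable closure
 $\ol k$. Varieties are separated schemes of finite type over $k$, and a bar denotes base change
 to $\ol k$. Throughout, $X$ and $Y$ are geometrically connected (hence non-empty) varieties,
 $Z=X\tm Y$ with projections $p_X$ and $p_Y$, $C=C(X,Y)$ and $K=K(X,Y)$.
Cohomology of group schemes is \'etale cohomology. We use freely that the Brauer group of a
 regular integral variety embeds in that of its function field.

When $p=0$, we fix an embedding of the ground field in $\CC$ and write $T^\an$ for the analytic
 space of $T_\CC$. In this case a variety $T$ is \emph{seminormal} if it is reduced and every
 finite universal homeomorphism from a reduced variety to $T$ is an isomorphism. Normal
 varieties are seminormal. The seminormalization of $T_{\mathrm{red}}$ is denoted by $T^\sn$;
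 the map $T^\sn\ra T$ is a finite universal homeomorphism.

For an abelian group $A$, we denote by $A_n$ its $n$-torsion, and by $A(p')$ the subgroup of
 elements of finite order invertible in $k$. Thus $A(p')=A_\tors$ if $p=0$.
A group is \emph{bounded} if it has finite exponent. An \emph{isogeny} of abelian groups is a
 homomorphism with bounded kernel and cokernel.

\section{The primitive part of the Brauer group}\label{sec_prim}
Let $G$ be a commutative $k$-group scheme and $J^\bullet$ an injective resolution of $G$ on the
 big \'etale site of $k$. Define $P^i(G)$ as the $i$-th cohomology of the total complex of
\begin{equation}\label{eq_P}
J^\bullet(\Spec k)\ra J^\bullet(X)\oplus J^\bullet(Y)\ra J^\bullet(Z).
\end{equation}
The three columns have degrees $-2,-1,0$, and the maps are $c\mapsto(c,-c)$ and
 $(u,v)\mapsto p_X^*u+p_Y^*v$. Put $P^i=P^i(\Gm)$.

Suppose that $X$ and $Y$ are \emph{pointed}, that is, equipped with $x_0\in X(k)$ and
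 $y_0\in Y(k)$. Then $e_X=\mathrm{id}\tm y_0$ and $e_Y=x_0\tm\mathrm{id}$ are commuting
 idempotent endomorphisms of $Z$, so $\varepsilon=(1-e_X^*)(1-e_Y^*)$ is a projector on any
 abelian group attached contravariantly to $Z$. Its image is the \emph{primitive part}, formed by
 the classes that vanish on $X\tm y_0$ and on $x_0\tm Y$. Each row of \eqref{eq_P} is a
 resolution of the primitive part of its last term. Hence in the pointed case
\[
P^i(G)=H^i(Z,G)_\prim=\coker\big(H^i(X,G)\oplus H^i(Y,G)\ra H^i(Z,G)\big).
\]

In general $X$ and $Y$ become pointed over a finite extension $k'/k$. The inclusion
 $\Gm\ra R_{k'/k}\Gm$ and the norm $R_{k'/k}\Gm\ra\Gm$ give compatible restriction and norm maps
 between the groups $P^i$, $C$, etc.\ over $k$ and over $k'$. Restriction followed by the norm
 is multiplication by $[k':k]$. In particular restriction has bounded kernel.

\begin{lemma}\label{lem_P}
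\begin{enumerate}[\upshape (i)]
\item\label{it_K} The group $K$ is killed by the degree of any closed point of $X$ or of $Y$,
 and $K=K(p')$.
\item\label{it_fin} If $n$ is invertible in $k$, then $P^1/n$ and $(P^2)_n$ are finite.
\item\label{it_seq} There is a natural exact sequence $K\ra C\ra P^2$ whose first map has finite
 kernel.
\item\label{it_isog} The maps $C\ra P^2$ and $\coker(\Pic X\oplus\Pic Y\ra\Pic Z)\ra P^1$ are
 isogenies.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction and norm give \eqref{it_isog} and the first half of \eqref{it_K}. If $p>0$, the
 strict $p$-cohomological dimension of $k$ is at most $2$, which gives the second half.

Let $\ell\ne p$ be a prime. By the K\"unneth formula, which holds for all varieties
 \cite[Finitude, 1.11]{SGA45}, the analogue of $P^j(\mu_\ell)$ over $\ol k$ is
\[
\bigoplus_{a+b=j,\ a,b\ge1}H^a(\ol X,\ZZ/\ell)\otm H^b(\ol Y,\mu_\ell).
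\]
This is finite, and zero for $j<2$. So $P^2(\mu_\ell)$ is finite by the Hochschild--Serre
 spectral sequence, and then so is $P^2(\mu_n)$ by d\'evissage. The Kummer sequence
 $0\ra P^1/n\ra P^2(\mu_n)\ra(P^2)_n\ra0$ proves \eqref{it_fin}.

Let $Q$ be the cone of the first arrow of \eqref{eq_P}. We have exact sequences
\[
\Br X\oplus\Br Y\ra H^2(Q)\ra K\ra0,\qquad P^1\ra H^2(Q)\ra\Br Z\ra P^2.
\]
Dividing the two middle terms of the second by the image of $\Br X\oplus\Br Y$ gives an exact
 sequence $P^1\ra K\ra C\ra P^2$. The image of $P^1$ is finite by \eqref{it_K} and
 \eqref{it_fin}.
\end{proof}

We call $X$ \emph{properly connected} if, for every algebraically closed field
 $\Omega\supset k$, any two points of $X(\Omega)$ lie on a connected proper subvariety of
 $X_\Omega$. This holds if $X$ is proper. It also holds for the complement of a closed subset of
 codimension at least two in a geometrically irreducible projective variety, as one sees by
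 cutting with $\dim X-1$ general hypersurfaces of large degree through the two points.

\begin{proposition}\label{prop_value}
Let $X$ and $Y$ be pointed, let $z$ be any point of the scheme $Z$, and let $H$ be the image of
 $(\Br Z)_\prim\ra\Br k(z)$. Then $H(p')$ is bounded. If $X$ and $Y$ are properly connected,
 then $H$ is bounded.
\end{proposition}
\begin{proof}
Let $L$ be a finite extension of $k(z)$, and $(x,y)\in X(L)\tm Y(L)$ the point defined by $z$.
The kernel of $\Br k(z)\ra\Br L$ is bounded, so it is enough to treat the image of $H$ in
 $\Br L$ for one such $L$.

Over an algebraic closure of $L$, the points $x_0$ and $x$ are joined by a chain of irreducible
 curves \cite[\S6, Lemma]{Mu}, which we take proper if $X$ is properly connected.
Normalizing them and enlarging $L$, we get points $x_0,x_1,\dots,x_m=x$ of $X(L)$, curves
 $D_i\ra X_L$ as in Lemma \ref{lem_curves} below, and points $u_i,v_i\in D_i(L)$ above
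 $x_{i-1},x_i$. Choose $y_j$, $D'_j$, $u'_j$, $v'_j$ in the same way for $Y$.

For $\alpha\in(\Br Z)_\prim$, let $\alpha_{ij}$ be the primitive component, for the base points
 $u_i$ and $u'_j$, of the pull-back of $\alpha$ to $D_i\tm_LD'_j$. Then
\[
\alpha_{ij}(v_i,v'_j)=\alpha(x_i,y_j)-\alpha(x_{i-1},y_j)-\alpha(x_i,y_{j-1})
 +\alpha(x_{i-1},y_{j-1}).
\]
As $\alpha$ is primitive, the sum over all $i$ and $j$ is $\alpha(x,y)$. Thus
 $(\Br Z)_\prim\ra\Br L$ factors through the torsion group
 $\bigoplus_{i,j}\Br(D_i\tm_LD'_j)_\prim$. Now apply Lemma \ref{lem_curves} over the finitely
 generated field $L$.
\end{proof}

\begin{lemma}\label{lem_curves}
Let $D$ and $D'$ be pointed curves, obtained by removing finitely many $k$-points from smooth
 projective geometrically connected curves $D^c$ and $D'^c$. Then $\Br(D\tm D')_\prim(p')$ is
 bounded. If $D$ and $D'$ are projective, then $\Br(D\tm D')_\prim$ is bounded.
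\end{lemma}
\begin{proof}
The projective case is contained in \cite[Thm.~A]{Sk}, stated in the introduction.
In general, let $\beta\in\Br(D\tm D')_\prim(p')$ and $c\in D^c\setminus D$. The residue of
 $\beta$ along $c\tm D'$ lies in $H^1(D',\QQ/\ZZ)(p')$; see \cite[\S3.7]{CTS}. Its value at the
 base point $d'$ of $D'$ is the residue at $c$ of $\beta|_{D\tm d'}=0$. So it is a character of
\[
\pi_1^{\mathrm{ab}}(D')/d'_*\pi_1^{\mathrm{ab}}(\Spec k)\cong
 \ker\big(\pi_1^{\mathrm{ab}}(D')\ra\pi_1^{\mathrm{ab}}(\Spec k)\big).
\]
By \cite[Thm.~1]{KL}, this group is finite if $p=0$, and is the product of a finite group and a
 pro-$p$ group if $p>0$. The same holds with $D$ and $D'$ exchanged. Hence there is $m\ge1$,
 independent of $\beta$, such that $m\beta$ has no residues on $D^c\tm D'^c$. By purity
 $m\beta\in\Br(D^c\tm D'^c)$. It is primitive there, since $\Br D^c\subset\Br D$ and
 $\Br D'^c\subset\Br D'$. We conclude by the projective case.
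\end{proof}

\section{The Brauer classes that vanish generically}\label{sec_generic}
Call an abelian group $A$ \emph{nearly free} if $mA$ is free for some $m\ge1$. Equivalently,
 $A$ is the direct sum of a free group and a bounded group. This property passes to subgroups
 and to extensions, because subgroups of free groups are free and projective.
Call $A$ \emph{small} if $mA$ is finitely generated for some $m\ge1$. Small groups are nearly
 free, and they are stable under subquotients and extensions.
A small subgroup of $F\oplus B$, with $F$ free and $B$ bounded, lies in $F_0\oplus B$ for a
 direct summand $F_0\subset F$ of finite rank. So the quotient of a nearly free group by a small
 subgroup is nearly free.

A normal domain of finite type over $\ZZ$ has finitely generated unit group and divisor class
 group \cite[Ch.~2, \S7]{La}, \cite{Ka}. Consequently $k^\tm$ is the sum of a finite group and
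 a free group, and the Picard group of a regular $k$-variety is finitely generated.

For a simplicial variety $T_\bullet$, write $\Pic T_\bullet=H^1(T_\bullet,\Gm)$, which is the
 group of line bundles on $T_\bullet$, and $\Br T_\bullet=H^2(T_\bullet,\Gm)$.

\begin{lemma}\label{lem_simplicial}
Let $T_\bullet$ be a simplicial variety with $T_0$ regular. If $p=0$, assume that all $T_n$ are
 reduced. Then $\Pic T_\bullet$ is nearly free. If $\Pic T_1$ is nearly free, then so is
 $\ker(\Br T_\bullet\ra\Br T_0)$.
\end{lemma}
\begin{proof}
The spectral sequence $E_1^{i,j}=H^j(T_i,\Gm)\Rightarrow H^{i+j}(T_\bullet,\Gm)$ gives an exact
 sequence
\[
0\ra E_2^{1,0}\ra\Pic T_\bullet\ra E_2^{0,1}\ra E_2^{2,0}\ra
 \ker(\Br T_\bullet\ra\Br T_0)\ra E_2^{1,1}.
\]
The group $\Pic T_0$ is finitely generated, $E_2^{0,1}\subset\Pic T_0$, and
 $E_2^{1,1}\subset\coker(\Pic T_0\ra\Pic T_1)$. It remains to show that
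 $E_2^{i,0}=H^i(\cO(T_\bullet)^\tm)$ is nearly free for $i\le2$. By the norm, we may extend $k$
 so that every connected component $T$ of $T_0,\dots,T_3$ has a $k$-point.

We claim that $\cO(T)^\tm/k^\tm$ is small. If $p>0$, the kernel of
 $\cO(T)^\tm\ra\cO(T_{\mathrm{red}})^\tm$ is killed by a power of $p$, so we may assume that
 $T$ is reduced. The divisors of the units of $T$, on normal projective models of its irreducible
 components, form a finitely generated group. A unit whose divisors vanish is algebraic over $k$.
It generates a field because $T$ is reduced and connected, and this field is $k$ because
 $T(k)\ne\emptyset$. This proves the claim.

Let $M^n=\ZZ^{\pi_0(T_n)}$. By the claim, $H^i(M^\bullet\otm k^\tm)\ra E_2^{i,0}$ has small
 kernel and cokernel. By the structure of $k^\tm$, its source is the direct sum of a finite
 group and of copies of the finitely generated group $H^i(M^\bullet)$. So the source is nearly
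 free, and therefore so is the target.
\end{proof}

\begin{lemma}\label{lem_homeo}
Let $a:T_\bullet\ra T$ be a proper hypercovering of a variety. Then $T'=\Spec(a_*\cO)\ra T$ is a
 finite universal homeomorphism.
\end{lemma}
\begin{proof}
The sheaf $a_*\cO$ is the equalizer of the two maps from $a_{0*}\cO_{T_0}$ to $a_{1*}\cO_{T_1}$,
 so it is coherent. The map $T_0\ra T'$ is proper and dominant, hence surjective. Two geometric
 points of $T'$ with the same image in $T$ lift to a point of $T_0\tm_TT_0$, and then to a point
 of $T_1$. They are equal because the two maps $T_1\ra T'$ coincide. Thus $T'\ra T$ is finite,
 surjective and radicial.
\end{proof}

We begin with positive characteristic, where the product structure plays no role.

\begin{proposition}\label{prop_p}
Let $p>0$ and let $T$ be any variety. Then $\Pic T$ is nearly free, and so is the kernel of
 $\Br T\ra\prod_\eta\Br k(\eta)$, where $\eta$ runs over the generic points of $T$.
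\end{proposition}
\begin{proof}
Let $T_0\ra T$ be the disjoint union of regular alterations \cite[Thm.~4.1]{dJ} of the reduced
 irreducible components of $T$, and let $T_\bullet$ be its \v Cech nerve. By Lemma
 \ref{lem_frob} below and the Leray spectral sequence, $\Pic T\ra\Pic T_\bullet$ and
 $\Br T\ra\Br T_\bullet$ have bounded kernels. So $\Pic T$ is nearly free by Lemma
 \ref{lem_simplicial}. This holds for every variety, in particular for $T_1$. A class in $\Br T$
 that vanishes at all $\eta$ vanishes on the regular variety $T_0$, so the second assertion also
 follows from Lemma \ref{lem_simplicial}.
\end{proof}

\begin{lemma}\label{lem_frob}
Let $p>0$ and let $a:T_\bullet\ra T$ be the \v Cech nerve of a proper surjective morphism
 $T_0\ra T$ of varieties. Then a single power of $p$ kills the kernel and cokernel of
 $\Gm\ra a_*\Gm$, as well as the \'etale sheaf $R^1a_*\Gm$.
\end{lemma}
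\begin{proof}
By Lemma \ref{lem_homeo}, the kernel of $\cO_T\ra a_*\cO$ is nilpotent, and for some power $q$ of
 $p$ its image contains all $q$-th powers (see \cite[Prop.~6.6]{Ko}). This gives the assertion on
 $\Gm\ra a_*\Gm$.

For $R^1a_*\Gm$ we use induction on $\dim T$, starting from the empty variety. If $N$ is the
 nilradical of $\cO_T$, then $1+N\cO_{T_\bullet}$ is killed by a power of $p$. So we may assume
 that $T$ is reduced. Then $T_0\ra T$ is faithfully flat outside a closed subset $W$ of smaller
 dimension. By flat descent, $R^1a_*\Gm$ and the $R^ia_*\cO$ for $i>0$ are supported on $W$.
Let $I$ be the ideal of $W$ and $\cI=I\cO_{T_\bullet}$.

For $i=1,2$, the graded module $\bigoplus_{n\ge0}R^ia_*\cI^n$ is finitely generated over
 $\bigoplus_nI^n$. This follows from \cite[3.3.2]{EGA}, applied to each $T_j\ra T$, and the
 spectral sequence of $T_\bullet$. Its graded pieces are coherent and supported on $W$. Choose
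 $d,e\ge1$ such that both modules are generated in degrees at most $d$ and are killed by the ideal
 $I^e\subset\cO_T$, and put $c=d+e$. A local section of $R^ia_*\cI^{n+c}$ is a sum of graded
 products of some $u\in I^e$ with some $x\in R^ia_*\cI^{n+d}$. The image of such a product in
 $R^ia_*\cI^{n+d}$ is $ux=0$. Hence
\begin{equation}\label{eq_AR}
R^ia_*\cI^{n+c}\ra R^ia_*\cI^n\quad\text{is zero for $i=1,2$ and all $n\ge0$.}
\end{equation}

We claim that $R^1a_*\Gm$ embeds in the corresponding sheaf for the closed subscheme defined by
 $I^{c+1}$. This will finish the induction. Passing to stalks, we replace $T$ by the spectrum of
 its strict henselization at a point of $W$. This is a flat base change, so \eqref{eq_AR} now
 holds for the groups $H^i(-)=H^i(T_\bullet,-)$. We must show that a line bundle $L$ on
 $T_\bullet$ with a trivialization $\sigma_{c+1}\in H^0(L/\cI^{c+1}L)$ is trivial.

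For $n\ge c$, the map
\begin{equation}\label{eq_zero}
H^1(\cI^n/\cI^{n+c+1})\ra H^1(\cI^{n-c}/\cI^{n+1})
\end{equation}
 is zero. Indeed, take a class in the source. Its image in $H^1(\cI^n/\cI^{n+1})$ has a boundary
 in $H^2(\cI^{n+1})$ that comes from $H^2(\cI^{n+c+1})$, and hence vanishes. So this image lifts
 to $H^1(\cI^n)$, which maps to zero in $H^1(\cI^{n-c})$. Both sheaves in \eqref{eq_zero} are
 killed by $\cI^{c+1}$, so the map remains zero when they are tensored with $L$.

Suppose that $n\ge c+1$ and $\sigma_n\in H^0(L/\cI^nL)$. The obstruction to lifting
 $\sigma_n\bmod\cI^{n-c}$ to $L/\cI^{n+1}L$ is the image of the boundary of $\sigma_n$ under the
 map just considered. So there is $\sigma_{n+1}\in H^0(L/\cI^{n+1}L)$ congruent to $\sigma_n$
 modulo $\cI^{n-c}$. The $\sigma_n$ converge to an element of $\varprojlim H^0(L/\cI^nL)$ that
 generates $L/\cI L$. By the theorem on formal functions for $T_0$ and $T_1$, this limit is the
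 $I$-adic completion of $H^0(L)$. Therefore some section of $L$ generates $L/\cI L$. Its zero
 locus on $T_0$ is proper over the local scheme $T$ and misses the closed fibre, so it is empty.
\end{proof}

Proposition \ref{prop_p} has no analogue in characteristic zero, as Example \ref{eg_curves}
 shows. There we use primitivity.

\begin{proposition}\label{prop_sn}
Let $p=0$ and let $X$ and $Y$ be seminormal. Then $P^1$ is finitely generated, and $P^2$ is the
 direct sum of a $\QQ$-vector space and a nearly free group.
\end{proposition}
\begin{proof}
Choose proper hypercoverings $X_\bullet\ra X$ and $Y_\bullet\ra Y$ that are complements of normal
 crossing divisors in smooth proper simplicial varieties $X^c_\bullet$ and $Y^c_\bullet$
 \cite[6.2.8]{De}. Put $Z_n=X_n\tm Y_n$ and $Z_n^c=X_n^c\tm Y_n^c$. Then $a:Z_\bullet\ra Z$ is a
 hypercovering of the same kind. By Lemma \ref{lem_homeo} and seminormality, the direct images of
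 $\cO_{X_\bullet}$ and $\cO_{Y_\bullet}$ are $\cO_X$ and $\cO_Y$. The K\"unneth formula and the
 Eilenberg--Zilber theorem, applied over products of affine open sets, give $a_*\cO=\cO_Z$.
Hence $a_*\Gm=\Gm$, and we have the Leray sequence
\begin{equation}\label{eq_leray}
0\ra\Pic Z\ra\Pic Z_\bullet\ra H^0(Z,R^1a_*\Gm)\ra\Br Z\ra\Br Z_\bullet.
\end{equation}
Cohomological descent gives $R^ia_*\mu_n=0$ for $i>0$. So $H^0(Z,R^1a_*\Gm)$ is a $\QQ$-vector
 space.

Suppose first that $X_0$ and $Y_0$ have $k$-points. Through the degeneracy and augmentation maps,
 these give compatible base points of $X_\bullet$, $Y_\bullet$, $X$ and $Y$. So $\varepsilon$ acts
 on \eqref{eq_leray}. By Lemma \ref{lem_hodge} below, taking primitive parts gives an exact
 sequence $0\ra V\ra P^2\ra\Br Z_\bullet$ with $V$ a $\QQ$-vector space. The image of $P^2$ in
 $\Br Z_0$ is bounded, by Proposition \ref{prop_value} applied to the images of the generic
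 points of $Z_0$. Lemma \ref{lem_simplicial} now shows that $P^2/V$ and
 $P^1\subset\Pic Z_\bullet$ are nearly free.

In general this applies over a finite extension $k'$. So $P^1$ is nearly free, and it is finitely
 generated by Lemma \ref{lem_P} \eqref{it_fin}. Write the group $P^2$ over $k'$ as
 $V'\oplus A'$, with $V'$ a $\QQ$-vector space and $A'$ nearly free, and let $V\subset P^2$ be
 the norm of $V'$. It is divisible, so it restricts into $V'$. The kernels of $V\ra V'$ and
 $P^2/V\ra A'$ are killed by $[k':k]$. Thus $P^2/V$ is nearly free, and $V_\tors$ is both
 divisible and bounded, hence zero.
\end{proof}

\begin{lemma}\label{lem_gaga}
Let $p=0$ and let $a:T_\bullet\ra T$ be an augmented simplicial variety, with all $T_n$ proper
 over $T$ and $a_*\cO=\cO_T$. Let $L$ be a line bundle on $T_\bullet$ such that $L^\an$ is
 trivial locally on $T^\an$. Then $L$ comes from $\Pic T$.
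\end{lemma}
\begin{proof}
The sheaf $M=a_*L$ is the kernel of a map between two proper direct images. So it is coherent,
 and its formation commutes with extension to $\CC$ and with analytification
 \cite[XII, 4.2]{SGA1}. The same holds for $a_*\cO$. Hence $M^\an$ is invertible and
 $a^*M\ra L$ is analytically an isomorphism. Both properties descend by faithful flatness.
\end{proof}

\begin{lemma}\label{lem_hodge}
In the pointed situation of the proof of Proposition \ref{prop_sn}, every
 $L\in(\Pic Z_\bullet)_\prim$ comes from $\Pic Z$.
\end{lemma}
\begin{proof}
For $T=X,Y,Z$, put $\Phi^i(T)=\HH^i(T_\bullet^{c,\an},\Omega^{\ge1}(\log))$. We use the following
 results of Deligne \cite[8.1.15, 8.2]{De}. The hypercohomology of $\Omega^\bullet(\log)$ is
 $H^i(T^\an,\CC)$. The group $\Phi^i(T)$ maps isomorphically onto the step $\Fil^1$ of its Hodge
 filtration. The K\"unneth isomorphism respects the Hodge filtrations.

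On $Z_\bullet^\an$, the map $d\log:(\cO^\tm/\CC^\tm)[-1]\ra\Omega^{\ge1}$ is a quasi-isomorphism.
Let
\[
\lambda\in H^1(Z_\bullet^\an,\cO^\tm/\CC^\tm)=\HH^2(Z_\bullet^\an,\Omega^{\ge1})
\]
 be the class of $L$. It is the restriction of a class $c\in\Phi^2(Z)$. Indeed, let
 $j:Z_\bullet\ra Z^c_\bullet$ be the inclusion. The local rings of $Z^c_n$ are factorial, so
 $R^1j_*\cO^\tm=0$ in the Zariski topology. Thus $L$ has a class in
 $H^1_{\mathrm{Zar}}(Z^c_\bullet,j_*\cO^\tm)$, and $d\log$ sends $j_*\cO^\tm$ to closed
 logarithmic forms.

The image of $c$ in $H^2(Z^\an,\CC)$ is that of $\lambda$. It depends functorially on $L$, so it
 is primitive. It therefore lies in
\[
\Fil^1\big(H^1(X^\an,\CC)\otm H^1(Y^\an,\CC)\big)
 =\Phi^1(X)\otm H^1(Y^\an,\CC)+H^1(X^\an,\CC)\otm\Phi^1(Y).
\]
Since $\Omega^{\ge1}(\log)$ is a differential ideal of $\Omega^\bullet(\log)$, the group
 $\Phi^*(Z)$ is a module over $H^*(Z^\an,\CC)$. Its maps to $H^*(Z^\an,\CC)$ and to
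 $\HH^*(Z_\bullet^\an,\Omega^{\ge1})$ are linear, and the first one is injective. Hence $c$ is a
 finite sum $\sum\gamma_i\cup\omega_i$ with $\gamma_i\in H^1(Z^\an,\CC)$ and
 $\omega_i\in\Phi^1(Z)$.

Every point of $Z^\an$ has a neighbourhood $U$ on which all $\gamma_i$ vanish. Then $\lambda$
 vanishes on $a^{-1}(U)$. So there $L^\an$ comes from $H^1(a^{-1}(U),\CC^\tm)$, which equals
 $H^1(U,\CC^\tm)$ by cohomological descent. After shrinking $U$ it becomes trivial, and Lemma
 \ref{lem_gaga} applies.
\end{proof}

\begin{proposition}\label{prop_rat}
Let $p=0$ and let $X$ and $Y$ be normal. Suppose that they have resolutions of singularities
 $\pi_X$ and $\pi_Y$ with $R^1\pi_{X*}\cO=0$ and $R^1\pi_{Y*}\cO=0$. Then $P^2$ is bounded.
\end{proposition}
\begin{proof}
After a finite extension of $k$, the resolutions are pointed. Let
 $\pi=\pi_X\tm\pi_Y:\widetilde Z\ra Z$. By the K\"unneth formula, $\pi_*\cO=\cO_Z$ and
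 $R^1\pi_*\cO=0$. The projector $\varepsilon$ acts on the exact sequence
 $H^0(Z,R^1\pi_*\Gm)\ra\Br Z\ra\Br\widetilde Z$. By Proposition \ref{prop_value}, it suffices to
 show that it kills the first term. We have injections
\[
H^0(Z,R^1\pi_*\Gm)\hookrightarrow H^0(Z^\an,R^1\pi_*\cO^\tm)\hookrightarrow
 H^0(Z^\an,R^2\pi_*\ZZ).
\]
The first is injective by Lemma \ref{lem_gaga}, applied to constant simplicial varieties over
 \'etale charts of $Z$. The second is injective by the exponential sequence.

The exponential sequence also shows that $R^1\pi_{X*}\ZZ$ embeds in $R^1\pi_{X*}\cO=0$, and
 likewise for $Y$. The K\"unneth formula on the fibres, which are connected, then gives
\[
R^2\pi_*\ZZ=p_X^{-1}R^2\pi_{X*}\ZZ\oplus p_Y^{-1}R^2\pi_{Y*}\ZZ.
\]
Since $X^\an$ and $Y^\an$ are connected, every global section of this sheaf is a sum of sections
 pulled back from the factors. Such sections are killed by $\varepsilon$.
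\end{proof}

\section{The structure of the cokernel of the Brauer groups}\label{sec_cok}
\begin{theorem}\label{thm_zero}
Let $k$ be finitely generated over $\QQ$, and let $X$ and $Y$ be geometrically connected
 $k$-varieties. The rank $r$ of the cokernel of
\[
\Pic X^\sn\oplus\Pic Y^\sn\oplus\Pic(X\tm Y)\ra\Pic(X^\sn\tm Y^\sn)
\]
 is finite, and
\[
C(X,Y)\cong V\oplus F\oplus(\QQ/\ZZ)^r\oplus B,
\]
 where $V$ is a $\QQ$-vector space, $F$ is free, and $K(X,Y)\ra B$ has finite kernel and
 cokernel. Moreover:
\begin{enumerate}[\upshape (i)]
\item\label{it_tors} $C(X,Y)_\tors$ is finite if and only if $r=0$ and $K(X,Y)$ is finite.
 We have $r=0$ if $X$ and $Y$ are seminormal.
\item\label{it_rat} Suppose that $X$ and $Y$ have rational singularities, or only that they
 satisfy the hypotheses of Proposition \ref{prop_rat}. Then $K(X,Y)\ra C(X,Y)$ has finite kernel
 and cokernel. In particular $C(X,Y)$ is finite if $X$ or $Y$ has a zero-cycle of degree one.
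\end{enumerate}
\end{theorem}
\begin{proof}
Let $P^i_\sn$ be the groups attached to $X^\sn$ and $Y^\sn$. There is a long exact sequence
\[
P^1\ra P^1_\sn\ra W^1\ra P^2\ra P^2_\sn\ra W^2,
\]
 where $W^i$ is the cohomology of the cone of the pull-back map. Universal homeomorphisms do not
 change the groups $P^i(\mu_n)$, so the $W^i$ are $\QQ$-vector spaces by the Kummer sequence.

The image of $P^1_\sn$ in $W^1$ is finitely generated by Proposition \ref{prop_sn}, and it has
 rank $r$ by Lemma \ref{lem_P} \eqref{it_isog}. So the kernel of $P^2\ra P^2_\sn$ is the sum of
 $(\QQ/\ZZ)^r$ and a $\QQ$-vector space. Its image is $\ker(P^2_\sn\ra W^2)$, which by
 Proposition \ref{prop_sn} is an extension of a nearly free group by a $\QQ$-vector space.
Divisible subgroups are direct summands, so
\[
P^2=\Delta\oplus A,\qquad\Delta\cong V\oplus(\QQ/\ZZ)^r,
\]
 with $V$ a $\QQ$-vector space and $A$ nearly free. By Lemma \ref{lem_P} \eqref{it_fin},
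 $A_\tors$ is finite.

The image of the isogeny $C\ra P^2$ contains $\Delta$. Let $\widetilde\Delta\subset C$ be the
 inverse image of $\Delta$, choose $m\ge1$ with $mK=0$, and put $\Delta'=m\widetilde\Delta$.
Multiplication by $m$ and the map $C\ra P^2$ give surjections $\Delta\ra\Delta'\ra\Delta$. Their
 composite is multiplication by $m$, so both have finite kernel. Hence $\Delta'$ is isomorphic to
 $\Delta$ and is a direct summand of $C$. By Lemma \ref{lem_P} \eqref{it_seq} we get an exact
 sequence $K\ra C/\Delta'\ra A$ whose first map has finite kernel. Thus $C/\Delta'$ is nearly
 free, and the image of $K$ has finite index in its torsion subgroup $B$.

This proves the decomposition and \eqref{it_tors}. In case \eqref{it_rat}, $C$ is bounded by
 Proposition \ref{prop_rat}, so $C=B$. The last sentence follows from Lemma \ref{lem_P}
 \eqref{it_K}.
\end{proof}

\begin{theorem}\label{thm_p}
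Let $k$ be finitely generated over $\FF_p$, and let $X$ and $Y$ be geometrically connected
 $k$-varieties.
\begin{enumerate}[\upshape (i)]
\item\label{it_p'} The map $K(X,Y)\ra C(X,Y)(p')$ has finite kernel and cokernel.
\item\label{it_proper} If $X$ and $Y$ are properly connected, for instance proper, then $C(X,Y)$
 is the direct sum of a free group and a group of finite exponent.
\item\label{it_wild} If $X$ and $Y$ both admit dominant morphisms to $\bA^1$, then $C(X,Y)$
 contains $\QQ_p/\ZZ_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $X$ and $Y$ are pointed, and restrict $P^2=(\Br Z)_\prim$ to the generic points
 of $Z$. The kernel is nearly free by Proposition \ref{prop_p}, and the image is controlled by
 Proposition \ref{prop_value}. So $P^2(p')$ is bounded, and $P^2$ is nearly free if $X$ and $Y$
 are properly connected. Both conclusions hold without base points, since restriction to a finite
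 extension has bounded kernel. Then $P^2(p')$ is finite by Lemma \ref{lem_P} \eqref{it_fin}.
Now \eqref{it_p'} and \eqref{it_proper} follow from Lemma \ref{lem_P} \eqref{it_K} and
 \eqref{it_seq}.

For \eqref{it_wild}, consider the Weyl algebra $k\langle u,v\rangle/(uv-vu-1)$. It is an Azumaya
 algebra of degree $p$ over $\bA^2=\Spec k[u^p,v^p]$, and it is a domain, so its class has order
 $p$. It is split on the two axes by the modules $k[v]$ and $k[u]$, so this class is primitive.
The Brauer group of an $\FF_p$-algebra is $p$-divisible \cite{KOS}. Hence the direct summand
 $C(\bA^1,\bA^1)$ of $\Br\bA^2$ contains $\QQ_p/\ZZ_p$.

It remains to see that $C(\bA^1,\bA^1)\ra C(X,Y)$ has bounded kernel. After a finite extension of
 $k$, we may assume that the two morphisms to $\bA^1$ are pointed. This kernel then lies in the
 kernel of $\Br\bA^2\ra\Br Z$, which is killed by the degree of any closed point of the generic
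 fibre of $Z\ra\bA^2$.
\end{proof}

\begin{remark}
The torsion in Theorem \ref{thm_p} \eqref{it_proper} can be infinite, as D'Addezio
 \cite[Cor.~5.4]{DA} showed for the square of a supersingular elliptic curve.

If $p_X^*\beta+p_Y^*\gamma$ is torsion, then so are $\beta$ and $\gamma$, by restriction to the
 fibres over closed points. So if one defines the Brauer group of a singular variety as
 $H^2(-,\Gm)_\tors$, the resulting cokernel is a subgroup of $C_\tors$, equal to it in the
 pointed case. For that definition, Theorem \ref{thm_zero} gives a finite cokernel for all
 seminormal varieties with $K$ finite.
\end{remark}

\begin{example}\label{eg_curves}
Let $p=0$ and let $Y$ be pointed. Let $X$ be obtained from a smooth pointed curve $\widetilde X$
 by gluing two $k$-points to a node, or by pinching the first-order neighbourhood of a $k$-point
 to a cusp. Put $G=\Gm$ in the first case and $G=\Ga$ in the second. Let
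 $\nu:\widetilde X\tm Y\ra Z$ be the natural map, and $i:Y\ra Z$ the fibre over the singular
 point. The exact sequence $0\ra\Gm\ra\nu_*\Gm\ra i_*G\ra0$ gives
\[
\Pic(\widetilde X\tm Y)\xrightarrow{\ \theta\ }H^1(Y,G)\ra\Br Z\ra\Br(\widetilde X\tm Y).
\]
The classes coming from $H^1(Y,G)$ vanish on $\widetilde X\tm Y$, and also on $X\tm y_0$ because
 $H^1(k,G)=0$. So they are primitive, and $\coker\theta\subset C$.

For a node with $\widetilde X=Y=\PP^1$ we have $\theta=0$, so $\ZZ\subset C$. Thus $C$ can be
 infinite for pointed seminormal curves.

For a cusp with $\widetilde X=Y$ an elliptic curve, $H^1(Y,\Ga)\cong k$. The image of $\theta$ is
 finitely generated. It is non-zero, because the Poincar\'e bundle gives a non-trivial first-order
 deformation of a line bundle on $Y$. Thus $\QQ/\ZZ\subset C$ and $r>0$.
\end{example}

\section{The dependence on the ground field}\label{sec_field}
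The \emph{Kronecker dimension} $\delta(k)$ is $\trdeg(k/\QQ)+1$ if $p=0$, and $\trdeg(k/\FF_p)$ if
 $p>0$.

\begin{theorem}\label{thm_field}
For a finitely generated field $k$, the following are equivalent:
\begin{enumerate}[\upshape (a)]
\item $\delta(k)\le2$;
\item $K(X,Y)$ is finite for all geometrically connected $X$ and $Y$;
\item $C(X,Y)(p')$ is finite for all geometrically connected $X$ and $Y$, assumed seminormal if
 $p=0$;
\item $C(X,X)(p')$ is finite for every smooth projective curve $X$ of genus one.
\end{enumerate}
If $p=0$, they are also equivalent to $H^3(k,\ol k^\tm)=0$.
\end{theorem}
\begin{proof}
Since $K=K(p')$ is bounded, Lemma \ref{lem_H3} below shows that (a) implies (b). Theorems
 \ref{thm_zero} and \ref{thm_p} show that (b) implies (c), and (c) contains (d). By Lemma
 \ref{lem_P} \eqref{it_seq} and Lemma \ref{lem_genus_one} below, (d) implies (a). The last
 assertion follows from Lemmas \ref{lem_H3} and \ref{lem_genus_one}.
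\end{proof}

For a prime $\ell\ne p$, the Kummer sequence identifies the $\ell$-primary part of $H^3(k,\Gm)$
 with $H^3(k,\QZl(1))$, because $\Br k$ is torsion. The case $p=0$ of the next lemma is well
 known; we include the argument.

\begin{lemma}\label{lem_H3}
Let $\delta(k)\le2$. If $p=0$, then $H^3(k,\Gm)=0$. If $p>0$, then $H^3(k,\Gm)_\ell$ is finite for
 every prime $\ell\ne p$.
\end{lemma}
\begin{proof}
Let $p=0$, let $k_0$ be the algebraic closure of $\QQ$ in $k$, and let $k_1=k\ol k_0$. By Tsen's
 theorem, $H^i(k_1,\Gm)=0$ for $i>0$, so $H^3(k,\Gm)=H^3(k_0,k_1^\tm)$. For every discrete Galois
 module $M$ over $k_0$, the map
\[
H^3(k_0,M)\ra\prod_{v\text{ real}}H^3(k_{0,v},M)
\]
 is injective. To see this, we may assume that $M$ is finitely generated, and write $M=M_0/M_1$
 with $M_0$ a permutation lattice. We have $H^3(k_0,M_0)=0$ by Tate's theorem that
 $H^2(-,\QQ/\ZZ)$ vanishes for number fields \cite[\S6]{Se}. So $H^3(k_0,M)$ embeds in
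 $H^4(k_0,M_1)=H^3(k_0,M_1\otm\QQ/\ZZ)$, and this group is detected at the real places
 \cite[I, Thm.~4.10 (c)]{Mi}. For $M=k_1^\tm$ the local groups are
 $H^3(\ZZ/2,k_1^\tm)\cong H^1(\ZZ/2,k_1^\tm)$, which vanish by Hilbert's Theorem 90.

Let $p>0$. If $\delta(k)\le1$, then $k$ has $\ell$-cohomological dimension at most $2$, and the
 group vanishes. Otherwise $k$ is the function field of a smooth projective geometrically
 connected surface $S$ over a finite field. Then $H^3(k,\QZl(1))$ is the direct limit of the
 groups $H^3(U,\QZl(1))$ over the dense affine open sets $U\subset S$. Since $\ol U$ has
 cohomological dimension at most $2$, the latter is the group of Frobenius coinvariants of
 $H^2(\ol U,\ZZ_\ell(1))\otm\QZl$. So it is $(\QZl)^m$, where $m$ is the dimension of the
 coinvariants of $H^2(\ol U,\QQ_\ell(1))$.

Let $W=S\setminus U$. The cokernel of $H^2(\ol S,\QQ_\ell(1))\ra H^2(\ol U,\QQ_\ell(1))$ embeds in
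 $H^3_{\ol W}(\ol S,\QQ_\ell(1))$, which is dual to $H^1(\ol W,\QQ_\ell(1))$. As $W$ is a proper
 curve, the last space has weights $-1$ and $-2$ by Weil's theorem, so $1$ is not an eigenvalue of
 Frobenius on it. Hence $m\le b_2(\ol S)$ for all $U$. The $\ell$-torsion of the limit therefore
 has order at most $\ell^{b_2(\ol S)}$.
\end{proof}

\begin{lemma}\label{lem_genus_one}
If $\delta(k)\ge3$, there is a smooth projective curve $X$ of genus one over $k$ such that
 $K(X,X)$ is infinite.
\end{lemma}
\begin{proof}
Let $\ell=2$ if $p\ne2$, and $\ell=3$ if $p=2$. In both cases $\mu_\ell^{\otm2}\cong\ZZ/\ell$ over
 the prime field. Take a smooth variety over the prime field with function field $k$, and let $R$
 be its local ring at a point of codimension two. Let $s,t$ be regular parameters of $R$. The
 residue field $\kappa$ of $R$ is infinite and finitely generated, so it has a discrete valuation
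 of residue characteristic different from $\ell$. Let $b\in R^\tm$ lift a uniformizer
 $\ol b\in\kappa$. The valuation is unramified in $\kappa_\infty=\kappa(\mu_{\ell^\infty})$, so
 $\ol b$ is not an $\ell$-th power in $\kappa_\infty$. We write $(f)\in H^1(k,\mu_\ell)$ for the
 class of $f\in k^\tm$.

There is an elliptic curve $E_0$ over $k$ with an exact sequence
 $0\ra\mu_\ell\ra E_0[\ell]\ra\ZZ/\ell\ra0$ of class $\pm(b)$. For $\ell=2$, take
 $y^2=x(x^2-b)$ and the subgroup generated by $(0,0)$. For $\ell=3$, take $x^3+y^3+bz^3=0$ with
 origin $(1:-1:0)$. Here $E_0[3]$ is given by $xyz=0$, and $\mu_3$ acts by the translations
 $(x:y:z)\mapsto(\zeta x:\zeta^{-1}y:z)$. The three cosets lie on the three coordinate lines, and
 the one on $x=0$ is the torsor $(y/z)^3=-b$.

Let $E_1$ be the twist of $E_0$ by the character $\Gal(\ol k/k)\ra\{\pm1\}$ that gives the action
 on $\mu_\ell$; for $\ell=2$ we take $E_1=E_0$. Then $E_1[\ell]=E_0[\ell]\otm\mu_\ell$. Put
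 $E=E_1/\mu_\ell^{\otm2}$. The first of the exact sequences
\[
0\ra\mu_\ell^{\otm2}\ra E_1[\ell]\ra\mu_\ell\ra0,\qquad
 0\ra\mu_\ell^{\otm2}\ra E_1\ra E\ra0
\]
 maps to the second. Let $X$ be the $E$-torsor whose class is the image of $(s)$ under
 $H^1(k,\mu_\ell)\ra H^1(k,E)$. The boundary of this class in $H^2(k,\mu_\ell^{\otm2})$ is
 $\pm(b)\cup(s)$. A torsor becomes trivial when pulled back to itself, so $(b)\cup(s)$ vanishes
 in $H^2(X,\mu_\ell^{\otm2})$.

For $m\ge1$, let $\xi_m\in H^3(k,\QZl(1))\subset H^3(k,\Gm)$ be the image of
\[
(b)\cup(s)\cup(t-s^m)\in H^3(k,\mu_\ell^{\otm3})\cong H^3(k,\mu_\ell).
\]
Then $\xi_m\in K(X,X)$. The elements $t-s^m$ generate distinct prime ideals of $R$, and
 $R/(t-s^m)$ is a discrete valuation ring with uniformizer $s$ and residue field $\kappa$. Taking
 the residue along $t-s^m$ and then along $s$ defines
\[
\partial_m:H^3(k,\QZl(1))\ra H^1(\kappa,\QZl(-1)).
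\]
We have $\partial_m\xi_{m'}=0$ for $m'\ne m$. On the other hand, $\partial_m\xi_m$ is the image of
 $\pm(\ol b)\in H^1(\kappa,\mu_\ell)$ under $\mu_\ell\cong\ZZ/\ell(-1)\subset\QZl(-1)$. This image
 is non-zero, because $(\ol b)$ is non-zero over $\kappa_\infty$ and
 $H^1(\kappa_\infty,\ZZ/\ell)\ra H^1(\kappa_\infty,\QZl)$ is injective. So the $\xi_m$ are
 pairwise distinct.
\end{proof}

\begin{example}
For $k=\QQ(s,t)$, take $R=\QQ[s,t]_{(s,t)}$ and $b=3$. Then $E$ is the curve $y^2=x^3+12x$. By
 \cite[X, Prop.~4.9]{Si}, after rescaling $z$, the torsor $X$ is the smooth projective model of
 $sw^2=s^2-3z^4$. For this curve the cokernel of $\Br X\oplus\Br X\ra\Br(X\tm X)$ is infinite. So
 the proviso in \cite[Thm.~B]{SZ} and \cite[Thm.~2.13]{Lv} cannot simply be deleted.
\end{example}

\end{document}
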